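\documentclass[a4paper,10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{setup}[prop]{}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SG}{S_{\cG}}
\newcommand{\toto}{\rightrightarrows}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bis}{Bis}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}
\title{The Stacey--Roberts Lemma for arbitrary locally convex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
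\maketitle

\begin{abstract}
We prove that the pushforward by a smooth submersion between arbitrary locally convex manifolds is a submersion between the associated manifolds of $C^\ell$-maps. For $\ell=\infty$ this was known for Banach manifolds with smooth partitions of unity. The manifolds of mappings are themselves constructed without any hypothesis on the target; in particular, no local addition is assumed. The proofs rest on a way of gluing charts which needs neither differential equations nor an inverse function theorem.

It follows that current groupoids and, over a compact base, bisection groups of all locally convex Lie groupoids are smooth. We also determine exactly when the Amiri--Schmeding monoid of a Lie groupoid is a differentiable monoid.
\end{abstract}

\tableofcontents

\section*{Introduction and statement of results}
\addcontentsline{toc}{section}{Introduction and statement of results}

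This article is about the pushforward
\[
\theta_*\colon C^\ell(M,X)\to C^\ell(M,Y),\qquad f\mapsto\theta\circ f
\]
by a smooth submersion $\theta\colon X\to Y$. The Stacey--Roberts Lemma says that, under suitable hypotheses, $\theta_*$ is again a submersion, in the strong sense that it is a linear projection in suitable charts. It takes the place of the inverse function theorem when one wants an equation $\theta\circ f=g$ to define a submanifold. This is how Amiri and Schmeding \cite{AS19} obtained the manifold structure on their monoid $\SG$ of smooth maps on a Lie groupoid.

The lemma goes back to Stacey \cite[Corollary 5.2]{Sta13} and to Roberts, see \cite{RV18}, for compact $M$. In \cite{AS19} it was stated for $\ell=\infty$, non-compact $M$ and finite-dimensional $X,Y$. The proof there contained an error, which Steffens repaired \cite[Lemma 3.2.18]{Ste24}. The strongest versions known to us are the following.
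\begin{itemize}
\item Kristel and Schmeding \cite[Theorem A]{KS25} treat $\ell=\infty$, $\sigma$-compact $M$, and surjective submersions between Banach manifolds with smooth partitions of unity.
\item Amiri, Gl\"ockner and Schmeding \cite[Theorem E]{AGS20} treat $\ell<\infty$, compact $M$, and manifolds $X,Y$ with local additions such that $Y$ is a Banach manifold (finite-dimensional if $\ell=0$).
\end{itemize}
Both proofs depend on Banach space analysis in the target. We show that all of these hypotheses on $X$ and $Y$ can be removed.

We use Bastiani's calculus, see \cite{GN26}. Throughout, $\ell\in\N_0\cup\{\infty\}$, and $M$ is a paracompact, locally compact smooth manifold, possibly with boundary, corners or rough boundary. The manifolds $X$ and $Y$ are \emph{arbitrary} Hausdorff manifolds modelled on locally convex spaces.

In this generality one first has to make $C^\ell(M,X)$ a manifold. The usual construction, see \cite{Mic80} and \cite[Theorem 1.4]{GS22}, requires a local addition on $X$. For compact $M$ it suffices that $X$ is a directed union of open sets with local additions \cite[Theorem 1.1]{GS22}, and for compact sources and Banach targets Krikorian \cite{Kri72} gave a construction without exponential maps.
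\smallskip

\textbf{Theorem A} \emph{For every $X$, the set $C^\ell(M,X)$ carries a natural smooth manifold structure. It is modelled at $f$ on the compactly supported $C^\ell$-sections of $f^*TX$, and pushforwards by smooth maps are smooth. If $X$ has a local addition, this is the usual structure. If $M$ is compact, the structure is canonical, i.e.\ it has the compact-open $C^\ell$-topology and satisfies the exponential law.}
\smallskip

Our main result is the following.
\smallskip

\textbf{Theorem B (Stacey--Roberts Lemma)} \emph{If $\theta\colon X\to Y$ is a smooth submersion, then so is $\theta_*\colon C^\ell(M,X)\to C^\ell(M,Y)$. The same holds for immersions and for local diffeomorphisms. If $Z\subseteq X$ is a (split) submanifold, then $C^\ell(M,Z)$ is a (split) submanifold of $C^\ell(M,X)$.}
\smallskip

For submersions the converse holds if $Y$ is a Banach manifold, but it fails for Fr\'echet spaces (Proposition \ref{converse} and Example \ref{counter}). We only consider smooth $\theta$; the case of finitely differentiable $\theta$, which \cite{AGS20} includes, is not treated here.

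As in \cite{Sta13,AS19}, we linearise $\theta_*$ by local additions which are compatible with $\theta$. What is new is their construction. Every chart defines a local addition on its domain, and two of these differ in each fibre by a diffeomorphism $g$ tangent to the identity. We interpolate between them by the rescaling $t^{-1}g(tv)$, which is familiar from the uniqueness proof for tubular neighbourhoods \cite[Chapter IV, \S6]{Lan99}. The rescaled map has an explicit inverse, and rescaling commutes with linear maps. Moreover, we let the local addition depend on a point of $M$, so that cut-off functions are needed on $M$ only.

If cut-off functions exist on $X$, the construction yields local additions in the usual sense. For Banach manifolds these are obtained from sprays, see \cite{KS25}.
\smallskip

\textbf{Theorem C} \emph{Every smoothly paracompact manifold $X$ admits a normalised local addition $\Sigma^X$. Given a submersion $\theta\colon X\to Y$ and a normalised local addition $\Sigma^Y$ on $Y$, one can achieve $\theta\circ\Sigma^X=\Sigma^Y\circ T\theta$.}
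\smallskip

We then turn to Lie groupoids. Part (a) of the next result removes the hypotheses of \cite[Theorem A]{AGS20} and its extension in \cite{KS25}. Part (b) was proved in \cite[Theorem A]{SW15} for locally metrisable groupoids with an adapted local addition.
\smallskip

\textbf{Theorem D} \emph{Let $\cG=(G\toto G_0)$ be any locally convex Lie groupoid.
\begin{enumerate}[(a)]
\item The pointwise operations make $C^\ell(M,G)\toto C^\ell(M,G_0)$ a Lie groupoid.
\item If $G_0$ is compact, the bisection group $\Bis(\cG)$ is a split submanifold of $C^\infty(G_0,G)$, and with this structure it is a Lie group.
\end{enumerate}}

Finally, let $\cG$ be finite-dimensional with source $\alpha$ and target $\beta$, and consider the monoid
\[
\SG=\{f\in C^\infty(G,G)\mid\beta\circ f=\alpha\},\qquad (f\star g)(x)=f(x)\,g\big(xf(x)\big).
\]
By \cite[Theorem A]{AS19}, it is a differentiable monoid if $\alpha$ is proper. Amiri and Schmeding expected continuity to fail in general. A short direct argument gives the exact condition.
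\smallskip

\textbf{Theorem E} \emph{The following are equivalent: (a) $\SG$ is a differentiable monoid; (b) $\SG$ is a topological monoid; (c) $\cG$ is $\alpha$-proper or \'etale.}

\section{Notation and preliminaries}

\begin{setup}[Conventions]
Locally convex spaces are real and Hausdorff, but need not be complete. Manifolds are Hausdorff, and their model spaces may vary from one component to another. A manifold \emph{with rough boundary} has charts onto sets with dense interior in which each point has a convex neighbourhood \cite{GN26}. The manifolds $X,Y$ have no boundary. Bundle projections are denoted by $\pi$. For a chart $\kappa\colon O\to E$ we write $d\kappa\colon TO\to E$ for the second component of $T\kappa$. For maps on $M$, the notation $f\sim g$ means that $f=g$ outside a compact set.
\end{setup}

\begin{defn}\label{loclin}
A smooth map $\theta\colon X\to Y$ is \emph{locally linear} if for each $x\in X$ there are charts $\kappa\colon O\to E$ and $\kappa'\colon O'\to E'$ and a continuous linear map $A\colon E\to E'$ such that
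\[
x\in O,\qquad\theta(O)\subseteq O',\qquad\kappa'\circ\theta|_O=A\circ\kappa .
\]
It is a \emph{submersion} (an \emph{immersion}) if $A$ can always be chosen with a continuous linear right (left) inverse \cite{Glo15}. It is a local diffeomorphism if and only if $A$ can always be chosen as an isomorphism.

A subset $Z\subseteq X$ is a \emph{submanifold} if it is covered by charts with $\kappa(O\cap Z)=\kappa(O)\cap F$ for a closed subspace $F\subseteq E$. It is \emph{split} if these subspaces are complemented.
\end{defn}

\begin{setup}[Cut-off systems]
A \emph{cut-off system} on a manifold $B$ is a family $(\chi_i,W_i)_{i\in I}$, with $I$ totally ordered, of smooth functions $\chi_i\colon B\to[0,1]$ and open sets $W_i$. We require that the supports are locally finite, that the $W_i$ cover $B$, and that $\chi_i=1$ on $W_i$.

Suppose that $B$ is \emph{smoothly paracompact}, i.e.\ each open cover has a subordinate smooth partition of unity $(\rho_i)$. This holds for $B=M$. Then each open cover also has a subordinate cut-off system. Indeed, $\mu=\sum_i\rho_i^2$ satisfies $0<\mu\le\max_i\rho_i$. So we may take $W_i=\{\rho_i>\mu/2\}$ and $\chi_i=h(\rho_i/\mu)$, where $h\colon\R\to[0,1]$ is smooth, $h(0)=0$ and $h=1$ on $[1/2,\infty)$.
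\end{setup}

\begin{setup}[Spaces of sections]
For $f\in C^\ell(M,X)$, let $\Gamma_f$ be the space of all $s\in C^\ell(M,TX)$ with $\pi\circ s=f$ which vanish outside a compact set. The subspace $\Gamma_{f,K}$ of those supported in a compact set $K$ carries the compact-open $C^\ell$-topology. As in \cite{GS22}, we give $\Gamma_f$ the locally convex direct limit topology. Point evaluations on $\Gamma_f$ are continuous.
\end{setup}

Part (a) of the next lemma is a form of the $\Omega$-lemma, cf.\ \cite{Mic80} and \cite[Appendix F]{Glo04}. A proof in the generality we need is given in Appendix \ref{app}.

\begin{lem}\label{omega}
Let $f\in C^\ell(M,X)$ and $g\in C^\ell(M,Y)$.
\begin{enumerate}[(a)]
\item Let $D\subseteq M\times TX\times Y$ be open and $H\colon D\to TY$ be smooth. Assume that $H(m,v,g(m))\in T_{g(m)}Y$ whenever $v\in T_{f(m)}X$ and this expression is defined. Assume also that $H(m,0_{f(m)},g(m))$ is defined and zero for all $m$ outside a compact set. Then
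\[
\{s\in\Gamma_f\mid(m,s(m),g(m))\in D\text{ for all }m\in M\}
\]
is open, and $s\mapsto H\circ(\id_M,s,g)$ is a smooth map from this set to $\Gamma_g$.
\item If $f$ takes values in a submanifold $Z\subseteq X$, then the space $\Gamma^Z_f$ formed with respect to $Z$ is a closed topological vector subspace of $\Gamma_f$.
\end{enumerate}
\end{lem}

\section{Gluing local additions}

In this section $B$ is a manifold, possibly infinite-dimensional and with rough boundary, and $q\colon B\to X$ is smooth.

\begin{defn}
A \emph{local addition along $q$} over an open set $U\subseteq B$ is a smooth map $\Sigma\colon\Omega\to X$ on an open neighbourhood $\Omega$ of the zero section of $q^*TX|_U$ such that $\Sigma(0_b)=q(b)$ and $(\pi,\Sigma)$ is a diffeomorphism onto an open subset of $U\times X$. We write $\Sigma_b$ for its restriction to $\Omega\cap T_{q(b)}X$. We call $\Sigma$ \emph{normalised} if $T_0\Sigma_b=\id$ for all $b$. For $q=\id_X$ and $U=X$ one obtains the usual notion of a local addition on $X$.
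\end{defn}

\begin{ex}
For a chart $\kappa\colon O\to E$ and $x\in O$ put
\[
\tau^\kappa_x(v)=\kappa^{-1}\big(\kappa(x)+d\kappa(v)\big)\qquad\text{for }v\in T_xX\text{ with }\kappa(x)+d\kappa(v)\in\kappa(O).
\]
The maps $\tau^\kappa_{q(b)}$ form a normalised local addition along $q$ over $q^{-1}(O)$.
\end{ex}

\subsection*{Interpolation in a single tangent space}
\addcontentsline{toc}{subsection}{Interpolation in a single tangent space}

Partially defined maps are always composed on the largest possible domain, and $\sigma\subseteq\tilde\sigma$ means that $\sigma$ is a restriction of $\tilde\sigma$.

\begin{setup}\label{interp}
For $x\in X$, let $\cA_x$ be the set of diffeomorphisms $\sigma$ from an open $0$-neighbourhood in $T_xX$ onto an open subset of $X$ with $\sigma(0)=x$ and $T_0\sigma=\id$. For $\sigma,\tau\in\cA_x$, the map $g=\sigma^{-1}\circ\tau$ is a diffeomorphism between open $0$-neighbourhoods with $g(0)=0$ and $T_0g=\id$. Put $g^0=\id_{T_xX}$ and
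\[
g^t(v)=t^{-1}g(tv)\qquad\text{for }0<t\le1,\ tv\in\dom g .
\]
Then $g^t$ has the same properties as $g$, and its inverse is $(g^{-1})^t$. Hence
\[
[\sigma,\tau]_t:=\sigma\circ(\sigma^{-1}\circ\tau)^t\qquad(0\le t\le1)
\]
belongs to $\cA_x$. Directly from the definition we have
\begin{equation}\label{rules}
[\sigma,\tau]_0=\sigma,\qquad[\sigma,\tau]_1\subseteq\tau,\qquad[\sigma,\sigma]_t\subseteq\sigma,\qquad
[\sigma,\tau]_t\subseteq[\tilde\sigma,\tau]_t\ \text{ if }\sigma\subseteq\tilde\sigma .
\end{equation}
\end{setup}

For a smooth map $\theta\colon X\to Y$, we call $\sigma\in\cA_x$ \emph{$\theta$-related} to $\sigma'\in\cA_{\theta(x)}$ if $\theta\circ\sigma\subseteq\sigma'\circ T_x\theta$. This includes the condition $T_x\theta(\dom\sigma)\subseteq\dom\sigma'$. For a submanifold $Z$ containing $x$, we call $\sigma$ \emph{adapted to $Z$} if $\sigma^{-1}(Z)=\dom\sigma\cap T_xZ$.

\begin{lem}\label{natural}
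Let $\sigma,\tau\in\cA_x$ and $t\in[0,1]$.
\begin{enumerate}[(a)]
\item If $\sigma,\tau$ are $\theta$-related to $\sigma',\tau'$, respectively, then $[\sigma,\tau]_t$ is $\theta$-related to $[\sigma',\tau']_t$.
\item If $\sigma$ and $\tau$ are adapted to $Z$, then so is $[\sigma,\tau]_t$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Put $A=T_x\theta$, $g=\sigma^{-1}\circ\tau$ and $h=(\sigma')^{-1}\circ\tau'$. For $v\in\dom g$ we have
\[
\tau'(Av)=\theta(\tau(v))=\theta\big(\sigma(g(v))\big)=\sigma'(Ag(v)).
\]
Thus $A\circ g\subseteq h\circ A$. As $A$ is linear, $A\circ g^t\subseteq h^t\circ A$ follows. Therefore
$\theta\circ\sigma\circ g^t\subseteq\sigma'\circ A\circ g^t\subseteq\sigma'\circ h^t\circ A$.

(b) For $v\in\dom g$, both $v\in T_xZ$ and $g(v)\in T_xZ$ are equivalent to $\tau(v)\in Z$. As $T_xZ$ is a vector subspace, also $v\in T_xZ$ and $g^t(v)\in T_xZ$ are equivalent for $v\in\dom g^t$. Now compose with $\sigma$.
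\end{proof}

\subsection*{Interpolation in families}
\addcontentsline{toc}{subsection}{Interpolation in families}

The following fact about difference quotients is well known, cf.\ \cite{BGN04}.

\begin{lem}\label{quotient}
Let $E,F$ be locally convex spaces, $D\subseteq B\times E$ be an open neighbourhood of $B\times\{0\}$, and $h\colon D\to F$ be smooth with $h(b,0)=0$ for all $b$. Then the map
\[
H(b,t,v)=t^{-1}h(b,tv)\quad(t\neq0),\qquad H(b,0,v)=d_2h(b,0;v)
\]
is smooth on $\{(b,t,v)\in B\times\R\times E\mid(b,tv)\in D\}$.
\end{lem}

\begin{proof}
Smoothness is clear for $t\ne0$. Near a point with $t=0$ we work in a chart of $B$ and write $H(b,t,v)=\int_0^1k(b,st,v)\,ds$, with the smooth map $k(b,r,v)=d_2h(b,rv;v)$. Differentiation under the integral shows that $H$ is smooth as a map to the completion of $F$. It remains to see that its iterated derivatives take values in $F$. This is clear where $t\neq0$. Where $t=0$, they are integrals of polynomials in $s$ with coefficients in $F$.
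\end{proof}

\begin{lem}\label{step}
Let $\Sigma$ and $\tau$ be normalised local additions along $q$ over $U$ and $U'$, respectively. Let $\chi\colon B\to[0,1]$ be smooth with $\supp\chi\subseteq U'$. Then the maps
\[
[\Sigma_b,\tau_b]_{\chi(b)}\quad(b\in U\cap U'),\qquad\Sigma_b\quad(b\in U\setminus U')
\]
form a normalised local addition along $q$ over $U$.
\end{lem}

\begin{proof}
The assertion is local over $U$. Over $U\setminus\supp\chi$ the new family equals $\Sigma$, domains included, by \eqref{rules}.

Over $U\cap U'$, the map $g=(\pi,\Sigma)^{-1}\circ(\pi,\tau)$ is a fibre-preserving diffeomorphism between open neighbourhoods of the zero section of $q^*TX|_{U\cap U'}$. Let $g^\chi$ be given on the fibre over $b$ by $(g_b)^{\chi(b)}$. Its domain $\{v\mid\chi(\pi(v))v\in\dom g\}$ is open. Lemma \ref{quotient}, applied in local trivialisations, shows that $g^\chi$ is smooth; here we use $T_0g_b=\id$. The same applies to $(g^{-1})^\chi$, which is the inverse of $g^\chi$. So $g^\chi$ is a fibre-preserving diffeomorphism between open sets, and $\Sigma\circ g^\chi$ is a local addition. It is normalised by \ref{interp}.
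\end{proof}

\begin{prop}[Gluing]\label{glue}
Let $(\chi_i,W_i)_{i\in I}$ be a cut-off system on $B$. For each $i$, let $\tau_i$ be a normalised local addition along $q$ over an open set containing $\supp\chi_i$. For $b\in B$, let $j$ be the largest index with $b\in W_j$, and let $i_1<\dots<i_n$ be the indices $i>j$ with $\chi_i(b)>0$. Put
\begin{equation}\label{formula}
\sigma_0=\tau_{j,b},\qquad\sigma_r=[\sigma_{r-1},\tau_{i_r,b}]_{\chi_{i_r}(b)}\quad(1\le r\le n),\qquad\Sigma_b=\sigma_n .
\end{equation}
Then $\Sigma$ is a normalised local addition along $q$ over $B$.
\end{prop}

\begin{proof}
For an arbitrary index $j$ and $b\in W_j$, define $\Sigma^j_b$ by the same recursion, starting from $\tau_{j,b}$. Each point of $W_j$ has an open neighbourhood in $W_j$ which meets only finitely many supports. Over this neighbourhood, $\Sigma^j$ arises from $\tau_j$ by finitely many applications of Lemma \ref{step}, because a step with $\chi_i(b)=0$ changes nothing at $b$. So $\Sigma^j$ is a normalised local addition over $W_j$.

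Let $b\in W_j\cap W_k$ with $j<k$. Then $\chi_k(b)=1$. Hence $k$ occurs in the recursion for $\Sigma^j_b$, and by \eqref{rules} this step produces a restriction of $\tau_{k,b}$. The remaining steps are those which define $\Sigma^k_b$. The last rule in \eqref{rules} now gives $\Sigma^j_b\subseteq\Sigma^k_b$.

Consequently $\Sigma$ is the union of the maps $\Sigma^j$. Its domain is therefore open, and $(\pi,\Sigma)$ is a local diffeomorphism. It is injective since each $\Sigma_b\in\cA_{q(b)}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem C]
For the first assertion, apply Proposition \ref{glue} with $q=\id_X$, a cut-off system subordinate to an atlas, and the local additions $\tau^\kappa$.

For the second, cover $X$ by open sets $O\cong O'\times N$ on which $\theta$ is the first projection, where $O'$ is open in $Y$ and $N$ is open in a locally convex space. On $O$ define
\[
\tau_{(y,n)}(w,u)=(\Sigma^Y_y(w),\,n+u)
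\]
whenever the right-hand side is defined and lies in $O'\times N$. This is a normalised local addition on $O$, and $\tau_x$ is $\theta$-related to $\Sigma^Y_{\theta(x)}$. Glue these local additions. By Lemma \ref{natural}(a) and the rule $[\sigma,\sigma]_t\subseteq\sigma$, each map $\sigma_r$ in \eqref{formula} is again $\theta$-related to $\Sigma^Y_{\theta(x)}$.
\end{proof}

\section{Manifolds of mappings with arbitrary target}

\begin{defn}
A \emph{local addition around} $f\in C^\ell(M,X)$ is a local addition $\Sigma\colon\Omega\to X$ along the projection $M\times X\to X$ over an open neighbourhood $B$ of the graph of $f$. We regard $\Omega$ as an open subset of $M\times TX$. Then
\[
\widehat\Omega=\{(m,\pi(v),\Sigma(m,v))\mid(m,v)\in\Omega\}
\]
is open in $M\times X\times X$. There is a smooth map $\Lambda\colon\widehat\Omega\to TX$ with $\Lambda(m,\pi(v),\Sigma(m,v))=v$. In particular $\Lambda(m,x,x)=0_x$ for $(m,x)\in B$.
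\end{defn}

\begin{setup}[Existence]\label{around}
Given $f$, choose a cut-off system $(\chi_i,W_i)$ on $M$ and charts $\kappa_i\colon O_i\to E_i$ of $X$ with $f(\supp\chi_i)\subseteq O_i$. The set
\[
B=(M\times X)\setminus\bigcup_{i\in I}\big(\supp\chi_i\times(X\setminus O_i)\big)
\]
contains the graph of $f$. It is open, since we remove a locally finite union of closed sets. The functions $(m,x)\mapsto\chi_i(m)$ and the sets $B\cap(W_i\times X)$ form a cut-off system on $B$. The support of its $i$th function lies in $B\cap(M\times O_i)$, where $\tau^{\kappa_i}$ is defined.

Thus Proposition \ref{glue} yields a normalised local addition $\Sigma$ around $f$. We say that it is \emph{glued from} $(\chi_i,W_i,\kappa_i)$. Note that the indices and the interpolation parameters in formula \eqref{formula} for $\Sigma_{(m,x)}$ depend on $m$ only.
\end{setup}

\begin{setup}[Charts]
For any local addition $\Sigma$ around $f$, put
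\begin{align*}
\cV_{f,\Sigma}&=\{s\in\Gamma_f\mid(m,s(m))\in\Omega\text{ for all }m\},\\
\cU_{f,\Sigma}&=\{h\in C^\ell(M,X)\mid h\sim f\text{ and }(m,f(m),h(m))\in\widehat\Omega\text{ for all }m\}.
\end{align*}
The set $\cV_{f,\Sigma}$ is an open $0$-neighbourhood by Lemma \ref{omega}(a). The map
\[
\Phi_{f,\Sigma}\colon\cV_{f,\Sigma}\to\cU_{f,\Sigma},\qquad s\mapsto\Sigma\circ(\id_M,s)
\]
sends $0$ to $f$ and is bijective, with inverse $h\mapsto\Lambda\circ(\id_M,f,h)$.
\end{setup}

\begin{lem}\label{change}
Let $\theta\colon X\to Y$ be smooth. Let $\Sigma$ and $\Sigma'$ be local additions around $f\in C^\ell(M,X)$ and $g\in C^\ell(M,Y)$. Then $\Phi_{g,\Sigma'}^{-1}\circ\theta_*\circ\Phi_{f,\Sigma}$ has open domain and is smooth.
\end{lem}

\begin{proof}
If the domain is non-empty, then $\theta\circ f\sim g$. Put
\[
H(m,v,y)=\Lambda'\big(m,y,\theta(\Sigma(m,v))\big)\in T_yY
\]
on the open subset of $M\times TX\times Y$ where this is defined. If $\theta(f(m))=g(m)$, then $H(m,0_{f(m)},g(m))$ is defined and zero. The map in question is $s\mapsto H\circ(\id_M,s,g)$, with the domain described in Lemma \ref{omega}(a). So that lemma applies.
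\end{proof}

\begin{proof}[Proof of Theorem A]
By \ref{around}, the sets $\cU_{f,\Sigma}$ cover $C^\ell(M,X)$. By Lemma \ref{change} with $\theta=\id_X$, the maps $\Phi_{f,\Sigma}^{-1}$ form a smooth atlas, and we give $C^\ell(M,X)$ the topology defined by this atlas. It is Hausdorff, since the point evaluations are continuous in every chart. Lemma \ref{change} also shows that pushforwards are smooth. A local addition on $X$, regarded as independent of $m$, is a local addition around every $f$. In this case our atlas contains the charts of \cite[Theorem 1.4]{GS22}, so the two structures agree.

Now let $M$ be compact. In the compact-open $C^\ell$-topology the sets $\cU_{f,\Sigma}$ are open. Moreover, $\Phi_{f,\Sigma}$ and its inverse are continuous for this topology, because pairing with a fixed map and composing with a smooth map are continuous operations \cite[Section 3]{GS22}. Thus the two topologies coincide.

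The exponential law \cite[Definition 1.17]{AGS20} is the following assertion. If $P$ is a $C^k$-manifold, possibly with rough boundary, then $\gamma\colon P\to C^\ell(M,X)$ is $C^k$ if and only if $\gamma^\wedge(p,m)=\gamma(p)(m)$ is $C^{k,\ell}$ in the sense of \cite{AlS15}. Either condition makes $\gamma^\wedge$ continuous. As $M$ is compact, we may then shrink $P$ and assume that $\gamma$ takes values in one set $\cU_{f,\Sigma}$. For $\delta=\Phi_{f,\Sigma}^{-1}\circ\gamma$ we have
\[
\gamma^\wedge(p,m)=\Sigma(m,\delta^\wedge(p,m)),\qquad\delta^\wedge(p,m)=\Lambda(m,f(m),\gamma^\wedge(p,m)).
\]
By the chain rule, $\gamma^\wedge$ is $C^{k,\ell}$ if and only if $\delta^\wedge$ is. The latter holds if and only if $\delta$ is $C^k$. This follows from the exponential law for vector-valued maps on compact manifolds with rough boundary \cite{AlS15}, applied to the finitely many components of the embedding $r_f$ from \ref{embed}.
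\end{proof}

\begin{setup}[Products]\label{products}
The product of local additions around $f$ and $g$ is a local addition around $(f,g)$, and $\Gamma_{(f,g)}=\Gamma_f\times\Gamma_g$. Hence $C^\ell(M,X\times Y)=C^\ell(M,X)\times C^\ell(M,Y)$ as manifolds.
\end{setup}

\section{The Stacey--Roberts Lemma}

Theorem B follows from the next two propositions.

\begin{prop}\label{linear}
Let $\theta\colon X\to Y$ be locally linear, $f\in C^\ell(M,X)$ and $g=\theta\circ f$. Then
\[
L\colon\Gamma_f\to\Gamma_g,\qquad s\mapsto T\theta\circ s
\]
is continuous linear, and there are local additions $\Sigma$ around $f$ and $\Sigma'$ around $g$ such that
\begin{equation}\label{normalform}
L(\cV_{f,\Sigma})\subseteq\cV_{g,\Sigma'}\qquad\text{and}\qquad\theta_*\circ\Phi_{f,\Sigma}=\Phi_{g,\Sigma'}\circ L\ \text{ on }\cV_{f,\Sigma}.
\end{equation}
If $\theta$ is a submersion, an immersion or a local diffeomorphism, then $L$ has a continuous linear right inverse, left inverse or inverse, respectively.
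\end{prop}

\begin{proof}
Continuity of $L$ follows from Lemma \ref{omega}(a) with $H(m,v,y)=T\theta(v)$.

\emph{Step 1: The charts.} Choose a cut-off system $(\chi_i,W_i)$ on $M$ and data $\kappa_i,\kappa_i',A_i$ as in Definition \ref{loclin} with $f(\supp\chi_i)\subseteq O_i$. Then $g(\supp\chi_i)\subseteq O_i'$. Let $\Sigma$ over $B$ and $\Sigma'$ over $B'$ be glued from $(\chi_i,W_i,\kappa_i)$ and $(\chi_i,W_i,\kappa_i')$, respectively. Since $\theta(O_i)\subseteq O_i'$, the map $\id_M\times\theta$ sends $B$ into $B'$.

We have $d\kappa_i'\circ T\theta=A_i\circ d\kappa_i$ on $TO_i$. For $x\in O_i$ and $v\in\dom\tau_x^{\kappa_i}$ this gives
\[
\kappa_i'(\theta(x))+d\kappa_i'(T\theta(v))=A_i\big(\kappa_i(x)+d\kappa_i(v)\big)=\kappa_i'\big(\theta(\tau^{\kappa_i}_x(v))\big).
\]
So $\tau^{\kappa_i}_x$ is $\theta$-related to $\tau^{\kappa'_i}_{\theta(x)}$. For $(m,x)\in B$, the recursions \eqref{formula} for $\Sigma_{(m,x)}$ and $\Sigma'_{(m,\theta(x))}$ use the same indices and the same parameters. Repeated use of Lemma \ref{natural}(a) shows that $\Sigma_{(m,x)}$ is $\theta$-related to $\Sigma'_{(m,\theta(x))}$. Taking $x=f(m)$ we obtain \eqref{normalform}.

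\emph{Step 2: The splitting.} Let $\theta$ be a submersion, and choose the $A_i$ with continuous linear right inverses $R_i$. Put $\rho_i=\chi_i/\sum_j\chi_j$ and
\[
H(m,w,x)=\sum_i\rho_i(m)\,(d\kappa_i|_{T_xX})^{-1}\big(R_i\,d\kappa_i'(w)\big)\in T_xX
\]
for $(m,\pi(w))\in B'$ and $(m,x)\in B$. Terms with $m\notin\supp\chi_i$ are read as zero. The map $H$ is smooth, and it is linear in $w$. By Lemma \ref{omega}(a), the formula $Q(s')=H\circ(\id_M,s',f)$ defines a continuous linear map $Q\colon\Gamma_g\to\Gamma_f$. At each $m$, it is a convex combination of right inverses of $T_{f(m)}\theta$. Hence $L\circ Q=\id$.

If $\theta$ is an immersion, we take left inverses $R_i$ and obtain $Q\circ L=\id$. For a local diffeomorphism we take $R_i=A_i^{-1}$ and obtain both identities.
\end{proof}

\begin{prop}\label{subm}
If $Z\subseteq X$ is a (split) submanifold, then $C^\ell(M,Z)$ is a (split) submanifold of $C^\ell(M,X)$. The submanifold structure is the one given by Theorem A.
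\end{prop}

\begin{proof}
Let $f\in C^\ell(M,Z)$, and let $\Sigma$ around $f$ be glued from submanifold charts $\kappa_i$. For $x\in Z\cap O_i$, the map $\tau^{\kappa_i}_x$ is adapted to $Z$. By Lemma \ref{natural}(b), so is $\Sigma_{(m,x)}$ for all $(m,x)\in B$ with $x\in Z$. Therefore $\Sigma$ restricts on $\Omega\cap(M\times TZ)$ to a local addition $\Sigma^Z$ around $f\colon M\to Z$. Moreover, $\Phi_{f,\Sigma}(s)$ takes values in $Z$ if and only if $s\in\Gamma_f^Z$.

By Lemma \ref{omega}(b), $\Phi_{f,\Sigma}^{-1}$ is thus a submanifold chart, and it restricts to the chart $\Phi_{f,\Sigma^Z}^{-1}$. If $Z$ is split, its inclusion is an immersion. Then $\Gamma^Z_f\to\Gamma_f$ has a continuous linear left inverse by Proposition \ref{linear}, so $\Gamma_f^Z$ is complemented.
\end{proof}

\subsection*{The converse}
\addcontentsline{toc}{subsection}{The converse}

\begin{prop}\label{converse}
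Let $M\neq\emptyset$, let $Y$ be a Banach manifold and let $\theta\colon X\to Y$ be smooth. Then $\theta_*$ is a submersion if and only if $\theta$ is.
\end{prop}

\begin{proof}
Let $\theta_*$ be a submersion and $f$ be constant with value $x$. Represent $\theta_*$ in the charts given by normalised local additions around $f$ and $\theta\circ f$. Evaluation at the points of $M$ shows that its derivative at $0$ is $s\mapsto T_x\theta\circ s$. This map therefore has a continuous linear right inverse $Q$. Choose $m_0\in M$ and a compactly supported smooth function $\rho$ with $\rho(m_0)=1$. Then $w\mapsto Q(\rho w)(m_0)$ is a continuous linear right inverse of $T_x\theta$. By \cite[Theorem A]{Glo15}, a smooth map to a Banach manifold is a submersion if all its tangent maps have such right inverses. The other implication is Theorem B.
\end{proof}

The next example combines a family of projections of jumping rank, as in the splicings of \cite{HWZ07}, with the Eilenberg swindle.

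\begin{ex}\label{counter}
\emph{There is a smooth map $\theta$ between Fr\'echet spaces which is not a submersion, although $\theta_*$ is a submersion for $M=\mathbb S^1$ and $\ell=\infty$.}

Let $\cS$ be the Schwartz space of $\R$, and fix $b\in C_c^\infty(\R)$ with $\int b^2=1$. For $t\neq0$ put $b_t=b(\cdot-1/t)$ and $P_tu=(\int ub_t)\,b_t$, and put $P_0=0$. The seminorms of $\partial_t^jb_t$ grow at most polynomially in $1/|t|$, while $u$ decays rapidly. So for all $j,N\in\N_0$ and each continuous seminorm $p$ on $\cS$, there is a continuous seminorm $p'$ with
\begin{equation}\label{flat}
p(\partial_t^jP_tu)\le|t|^Np'(u)\qquad(0<|t|\le1).
\end{equation}
Let $F$ be the Fr\'echet space of rapidly decreasing sequences $(u_n)_{n\in\mathbb Z}$ in $\cS$. Write $F=F_-\times F_+$ according to $n<0$ and $n\ge0$. Define
\[
(U_tu)_n=(1-P_t)u_n+P_tu_{n+1}.
\]
The inverse of $U_t$ is given by the same formula with $u_{n-1}$ in place of $u_{n+1}$. By \eqref{flat}, both maps are smooth in $(t,u)$, so $(t,u)\mapsto(t,U_tu)$ is a diffeomorphism of $\R\times F$. The $F_+$-component of $U_tu$ has the form $A_tu_+$. The kernel of $A_t$ consists of the sequences with $u_0\in P_t\cS$ and $u_n=0$ for $n\geq1$. Consider
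\begin{align*}
\theta&\colon\R\times\R\times F_+\to\R\times F_+,&(t,a,u_+)&\mapsto(t,A_tu_+),\\
\tilde\theta&\colon\R\times F_-\times F_+\to\R\times F_+,&(t,u_-,u_+)&\mapsto(t,A_tu_+).
\end{align*}
The kernel of $T_{(t,0,0)}\theta$ has dimension $1$ for $t=0$ and dimension $2$ for $t\ne0$. Hence $\theta$ is not a submersion. The map $\tilde\theta$ is a diffeomorphism followed by a projection, so $\tilde\theta_*$ is a submersion.

By Fourier and Hermite expansion, both $C^\infty(\mathbb S^1,\R)$ and $C^\infty(\mathbb S^1,F_-)$ are isomorphic to the space of rapidly decreasing real sequences. Let $J$ be an isomorphism from the first to the second. Since $\theta$ and $\tilde\theta$ ignore their middle variable, $\theta_*=\tilde\theta_*\circ(\id\times J\times\id)$. Thus $\theta_*$ is a submersion.
\end{ex}

\section{Groups and monoids of maps into Lie groupoids}

Let $\cG=(G\toto G_0)$ be a locally convex Lie groupoid. Thus the source $\alpha$ and the target $\beta$ are submersions, and the multiplication, the inversion $\iota$ and the unit map $y\mapsto1_y$ are smooth. The multiplication is defined on $G^{(2)}=\{(x,x')\mid\alpha(x)=\beta(x')\}$. We use that fibres of submersions, and fibre products along a submersion, are split submanifolds \cite[Theorems B and C]{Glo15}.

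\subsection*{Current groupoids and bisections}
\addcontentsline{toc}{subsection}{Current groupoids and bisections}

\begin{proof}[Proof of Theorem D]
(a) The maps $\alpha_*$ and $\beta_*$ are submersions by Theorem B. The inversion and the unit map are smooth by Theorem A. The composable pairs form the subset $C^\ell(M,G^{(2)})$ of $C^\ell(M,G)\times C^\ell(M,G)$. By \ref{products} and Proposition \ref{subm}, its submanifold structure is the one from Theorem A. So the multiplication is a pushforward, and hence smooth.

(b) The compact manifold $G_0$ is finite-dimensional. Its diffeomorphism group is open in $C^\infty(G_0,G_0)$ and is a Lie group \cite[Theorem 11.11]{Mic80}. With the conventions of \cite{AS19},
\[
\Bis(\cG)=\beta_*^{-1}(\id_{G_0})\cap\alpha_*^{-1}(\Diff(G_0)).
\]
This is an open subset of a fibre of the submersion $\beta_*$, and so a split submanifold. The group operations are given by
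\[
(\sigma\star\tau)(y)=\sigma(y)\,\tau\big(\alpha(\sigma(y))\big),\qquad\sigma^{-1}(y)=\iota\Big(\sigma\big((\alpha\circ\sigma)^{-1}(y)\big)\Big).
\]
By the exponential law of Theorem A, the evaluation maps are smooth. Hence these expressions are smooth in $(\sigma,\tau,y)$ and $(\sigma,y)$, respectively. A second application of the exponential law shows that the group operations are smooth.
\end{proof}

\subsection*{The monoid of Amiri and Schmeding}
\addcontentsline{toc}{subsection}{The monoid of Amiri and Schmeding}

We now adopt the setting of \cite{AS19}. The manifolds $G$ and $G_0$ are paracompact and of constant finite dimension. The space $C^\infty(G,G)$ carries the fine very strong topology and the associated manifold structure; for $\sigma$-compact $G$ this is the structure of Theorem A. The classes of the relation $\sim$ are open in this topology. The monoid $\SG=\beta_*^{-1}(\alpha)$ is a submanifold with unit element $e(x)=1_{\alpha(x)}$, and it contains $\iota$.

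\begin{proof}[Proof of Theorem E]
(c)$\Rightarrow$(a). The $\alpha$-proper case is \cite[Theorem A]{AS19}. If $\cG$ is \'etale, then $T_f\SG=\{s\in\Gamma_f\mid T\beta\circ s=0\}$ is zero for each $f\in\SG$. So $\SG$ is discrete and its multiplication is smooth.

(a)$\Rightarrow$(b). Smooth maps are continuous.

(b)$\Rightarrow$(c). Suppose that $\cG$ is neither $\alpha$-proper nor \'etale. We show that $g\mapsto\iota\star g$ is discontinuous at $e$.

The map $\beta=\alpha\circ\iota$ is not proper. Hence there is $y_0\in G_0$ such that no neighbourhood of $y_0$ has a relatively compact preimage under $\beta$. Since $\dim G>\dim G_0$, there is a compactly supported vector field $\xi$ on $G$ with $T\beta\circ\xi=0$ and $\xi(1_{y_0})\ne0$. Its flow $\varphi_t$ satisfies $\beta\circ\varphi_t=\beta$. So $g_t(x)=x^{-1}\varphi_t(x)$ defines elements $g_t\in\SG$ with $g_0=e$. The map $(t,x)\mapsto g_t(x)$ is smooth, and $g_t=e$ outside the compact set $\supp\xi$. Thus $g_t\to e$ as $t\to0$. On the other hand,
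\[
(\iota\star g_t)(x)=x^{-1}g_t(1_{\beta(x)})=x^{-1}\varphi_t(1_{\beta(x)}).
\]
For small $t\ne0$, the set $N_t=\{y\mid\varphi_t(1_y)\ne1_y\}$ is a neighbourhood of $y_0$. The maps $\iota\star g_t$ and $\iota$ differ at every point of $\beta^{-1}(N_t)$, and this set is not relatively compact. So $\iota\star g_t$ lies outside the open $\sim$-class of $\iota=\iota\star e$ for all small $t\neq0$.
\end{proof}

\appendix
\section{Details on spaces of sections}\label{app}

This appendix proves Lemma \ref{omega}. The method is Gl\"ockner's, and the first lemma is taken from \cite[Section 7]{Glo03}. Direct sums carry the locally convex direct sum topology. It is defined by the seminorms $\sum_ap_a$, where $p_a$ is a continuous seminorm on the $a$th summand.

\begin{lem}\label{sums}
Let $h_a\colon U_a\to F_a$ be smooth maps on open sets $U_a\subseteq E_a$. Assume that $0\in U_a$ and $h_a(0)=0$ for all but finitely many $a$. Then $U=\bigoplus_aE_a\cap\prod_aU_a$ is open, and $\bigoplus_ah_a\colon U\to\bigoplus_aF_a$ is smooth.
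\end{lem}

\begin{proof}
We first prove openness and continuity at a given point of $U$. After translating finitely many summands, we may assume that this point is $0$ and that $h_a(0)=0$ for all $a$. Let $q_a$ be continuous seminorms on $F_a$. Choose continuous seminorms $p_a$ on $E_a$, with closed unit ball in $U_a$, such that $q_a(dh_a(x,v))\le1$ whenever $p_a(x),p_a(v)\le1$. Integration along a segment gives $q_a(h_a(x))\le p_a(x)$ for $p_a(x)\le1$. So $U$ contains the set $\{\sum_ap_a\le1\}$, and on this set $\sum_aq_a(h_a(x_a))\le\sum_ap_a(x_a)$.

Each directional derivative involves only finitely many summands, and $d(\bigoplus_ah_a)=\bigoplus_adh_a$ is a map of the same type. Smoothness follows by induction.
\end{proof}

\begin{setup}\label{embed}
Let $f\in C^\ell(M,X)$. Each point of $M$ has arbitrarily small neighbourhoods which a chart identifies with a compact convex set with non-empty interior. By paracompactness, there is a locally finite family $(K_a)$ of such sets whose interiors cover $M$, such that $f(K_a)$ lies in the domain of a chart $\kappa_a\colon O_a\to E_a$. Let $(\rho_a)$ be a smooth partition of unity subordinate to these interiors. Define
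\begin{align*}
r_f&\colon\Gamma_f\to\bigoplus_aC^\ell(K_a,E_a),&s&\mapsto(d\kappa_a\circ s|_{K_a})_a,\\
e_f&\colon\bigoplus_aC^\ell(K_a,E_a)\to\Gamma_f,&(s_a)_a&\mapsto\sum_a\rho_a\cdot(T\kappa_a)^{-1}\circ(\kappa_a\circ f,s_a),
\end{align*}
where each term of the sum is extended by zero. The linear map $r_f$ sends each $\Gamma_{f,K}$ continuously into a finite sum. The linear map $e_f$ sends the $a$th summand continuously into $\Gamma_{f,K_a}$. Hence both are continuous. Since $e_f\circ r_f=\id$, the map $r_f$ is a topological embedding.
\end{setup}

\begin{proof}[Proof of Lemma \ref{omega}]
(a) Choose $(K_a)$ for $f$ and $g$ simultaneously, with charts $\kappa_a$ of $X$ and $\kappa_a'\colon O_a'\to E_a'$ of $Y$. The map
\[
H_a(m,x,v,y)=d\kappa_a'\Big(H\big(m,(T\kappa_a)^{-1}(x,v),(\kappa_a')^{-1}(y)\big)\Big)
\]
is smooth on the open subset of $K_a\times E_a\times E_a\times E_a'$ where it is defined.

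We use the following case of \cite[Proposition 1.20]{AGS20}. Let $K$ be a compact manifold with rough boundary, and let $h$ be a smooth vector-valued map on an open subset of $K\times E$. Then $\gamma\mapsto h\circ(\id_K,\gamma)$ has open domain in $C^\ell(K,E)$ and is smooth. It follows that
\[
h_a(s_a)=H_a\circ(\id_{K_a},\kappa_a\circ f,s_a,\kappa_a'\circ g)
\]
defines a smooth map from an open subset of $C^\ell(K_a,E_a)$ to $C^\ell(K_a,E_a')$. Only finitely many $K_a$ meet the exceptional compact set in the hypothesis. For all other $a$, the value $h_a(0)$ is defined and zero. The map to be studied is $e_g\circ(\bigoplus_ah_a)\circ r_f$, with the same domain, and Lemma \ref{sums} applies.

(b) Choose the $\kappa_a$ as submanifold charts, with closed subspaces $F_a\subseteq E_a$. Each $C^\ell(K_a,F_a)$ is a topological subspace of $C^\ell(K_a,E_a)$. By the description of the seminorms above, the same holds for the direct sums. As both $\Gamma_f^Z$ and $\Gamma_f$ embed into these sums by \ref{embed}, the space $\Gamma_f^Z$ carries the topology induced by $\Gamma_f$. It is closed because point evaluations are continuous and each $T_{f(m)}Z$ is closed in $T_{f(m)}X$.
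\end{proof}

\end{document}
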